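\documentclass[11pt]{amsart}
\usepackage[text={450pt,575pt},headheight=9pt,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tit}{\widetilde{t}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\cT}{\mathcal{T}^*}
\newcommand{\cO}{\mathcal{O}}
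\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ez}{\eta_{\ZZ}}
\newcommand{\te}{\widetilde{\eta}}
\newcommand{\tez}{\widetilde{\eta}_{\ZZ}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\title{A short proof of versality in toric geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann, Constantinescu and Filip attach to a rational polyhedron a monoid $\tT$ and a deformation of the corresponding affine toric variety in a primitive degree $-R$. Under a condition on the edges of the polyhedron, they show that this deformation is maximal with tangent space $T^1(-R)$. We give a short, self-contained proof of their theorem. It uses no equations of the variety, no description of the relations in $\tT$, and no obstruction spaces. Instead, the classifying map is read off from the logarithms of the structure constants of a graded deformation. The proof only requires $\tT$ to be generated in degree one.
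\end{abstract}

\maketitle

\section{Introduction}

The deformations of an affine toric variety are graded by the characters of its torus, and those of a fixed degree are governed by the Minkowski summands of a polyhedron. In this way Altmann \cite{Alt} constructed the versal deformation of an isolated toric Gorenstein singularity. Working in one primitive degree, Altmann and Kastner \cite{AK} removed the Gorenstein hypothesis, and Altmann, Constantinescu and Filip \cite{ACF} also allowed singularities in codimension two. The aim of this paper is a short proof of the last result.

Let $k$ be a field of characteristic $0$, let $N$ and $M$ be dual lattices, and let $P\subseteq N_\RR$ be a rational polyhedron with at least one vertex. The closed cone $\sigma$ over $P\times\{1\}$ defines
\[
S=\sigma^\vee\cap(M\oplus\ZZ),\qquad X=\Spec k[S],\qquad R=[0,1]\in S.
\]
In \cite{ACFpoly,ACF} the pair $\NN R\subseteq S$ is extended to a pair of monoids $\tT\subseteq\tS$. The monoid $\tT$ has a degree map $\pi:\tT\to\NN$ and contains a submonoid $\tT_d$ for each compact edge $d$ of $P$. The definitions are recalled in Section~\ref{sec:prelim}.

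Suppose that $\tT$ is generated by elements $\tit_0,\dots,\tit_g$ of degree $1$. They embed $\Spec k[\tT]$ into $\A^{g+1}_k$. Let $\ell:\A^{g+1}_k\to\A^g_k$ be the quotient by the diagonal line, and let $\bM\subseteq\A^g_k$ be the largest closed subscheme with $\ell^{-1}(\bM)\subseteq\Spec k[\tT]$. The family $\tX\to\bM$ of \cite{ACF} is given by the following diagram of Cartesian squares.
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
X \arrow[r,hook]\arrow[d,"R"] & \tX \arrow[r,hook]\arrow[d] & \Spec k[\tS]\arrow[d]\\
\A^1_k \arrow[r,hook]\arrow[d] & \ell^{-1}(\bM)\arrow[r,hook]\arrow[d,"\ell"] & \Spec k[\tT]\\
0\arrow[r,hook] & \bM &
\end{tikzcd}
\end{equation}

\begin{theorem}\label{thm:main}
Assume that $\tT$ is generated by elements of degree $1$. This holds whenever all the $\tT_d$ are generated by elements of degree $1$. Then $\tX\to\bM$ is a deformation of $X$ that is maximal with prescribed tangent space $T^1_X(-R)$, in the following sense.
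\begin{itemize}
\item[(i)] The Kodaira--Spencer map is an isomorphism from $T_0\bM$ onto $T^1_X(-R)$.
\item[(ii)] Let $(\bM,0)\subseteq(\bM{}',0)$ be a closed embedding of germs with the same tangent space. If the family extends to a deformation of $X$ over $(\bM{}',0)$, then the two germs are equal.
\end{itemize}
\end{theorem}

In (ii) the germs may be algebraic or formal, and the extension is not assumed to be equivariant. Under the hypothesis on all the $\tT_d$, this is \cite[Theorems 1.1 and 6.2]{ACF}. The hypothesis on $\tT$ alone is strictly weaker, see Example~\ref{ex:house}.

The idea of the proof is to grade $k[S]$ by $M$ only. In a graded deformation, every non-zero piece is then free of rank one over a polynomial ring in one variable $z$, so the deformation is a multiplication table $x_ax_b=f_{a,b}(z)\,x_{a+b}$. After rescaling the $x_c$, all the $f_{a,b}$ are monic, and those of degree $0$ are equal to $1$. On taking logarithms this becomes a system of linear equations, which we solve by looking at one vertex and one edge of $P$ at a time. The solution shows that the $f_{a,b}$ come from a homomorphism from $\tT$ to the monoid of monic polynomials. It sends $\tit_i$ to some $z-\alpha_i$, and the differences $\alpha_i-\alpha_0$ are the coordinates of a point of $\bM$.

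The proof in \cite{ACF} lifts the syzygies of the toric ideal, classifies the relations in $\tT$, and finds each of them in the image of the dual obstruction map. It rests on earlier combinatorial descriptions of $T^1_X$ and $T^2_X$. None of this is needed here. The closest work to ours is a recent paper of Filip \cite{Fil26}, which also avoids the obstruction map. For any primitive degree, he perturbs a Gr\"obner basis of the toric ideal by monic polynomials and obtains a universal equivariant family, reading off the classifying map from a lifted monomial basis. His base is defined by the coefficients of the remainders in Buchberger's criterion. He describes its reduced components by recovering Minkowski decompositions from the multiplication in a fibre. To deduce Theorem~\ref{thm:main} from \cite[Theorems 1.1--1.3]{Fil26}, one would still have to identify that base, as a scheme, with $\bM$. Our argument shares the lifted basis and the monic polynomials with his, but it reaches $\bM$ directly and needs no presentation of $k[S]$.

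Other ingredients have predecessors as well. Monic polynomials are substituted for the generators of $\tT$ in \cite{Fil20}, in the Gorenstein case. Regarding deformations of degree $-R$ as invariant deformations for the subtorus $\ker R$ is the point of view of \cite{IV}, see also \cite{Dev}. Proposition~\ref{prop:universal} is a linear counterpart of the universal property of $(\tT,\tS)$, which is the main theorem of \cite{ACFpoly}. We do not use that theorem: the logarithm takes values in a $\QQ$-vector space, and for such values there is a direct argument of one page. From \cite{ACFpoly,ACF} the proof assumes only definitions.

Section~\ref{sec:functions} contains all the combinatorics. Section~\ref{sec:graded} classifies the graded deformations of $X$ for an arbitrary $P$. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:diagram}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The setup}
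Let $\Lambda\subseteq M$ be the monoid of linear forms that are bounded below on $P$. For $c\in\Lambda$ put $\ez(c)=\lceil-\min\pair{P,c}\rceil$, so that
\[
S=\{[c,n]\;:\;c\in\Lambda,\ n\geq\ez(c)\}.
\]
For any function $\phi$ from $\Lambda$ to an abelian group we write
\[
\phi(a,b):=\phi(a)+\phi(b)-\phi(a+b).
\]
For a vertex $v$ of $P$ and $c\in M$, let $\rho_v(c)=\pair{v,c}-\floor{\pair{v,c}}$ be the fractional part of $\pair{v,c}$. Put
\[
\Lambda_v=\{c\in \Lambda\;:\;\pair{v,c}=\min\pair{P,c}\},\qquad
\Lambda_v^0=\{c\in\Lambda_v\;:\;\rho_v(c)=0\}.
\]
An element of $M$ lies in $\Lambda_v$ if and only if it is non-negative on the directions of all edges, bounded or not, that leave $v$. We use two consequences.
\begin{itemize}
\item[(P1)] Given $c\in\Lambda$, every vertex is joined to a vertex $w$ with $c\in\Lambda_w$ by a path of compact edges along which $c$ decreases. In particular, the vertices and compact edges of $P$ form a connected graph, and the same holds for each face of $P$.
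\item[(P2)] Given $c\in M$, there is $b\in\Lambda_v^0$ with $c+b\in\Lambda_v$. Indeed, take a large and divisible multiple of a form that is positive on all the edge directions at $v$.
\end{itemize}
The \emph{denominator} of $v$ is the least $m\geq1$ with $mv\in N$. The values of $\rho_v$ on $M$ are $0,\frac1m,\dots,\frac{m-1}m$. By (P2), all of them are attained on $\Lambda_v$, and $\Lambda_v$ generates the group $M$.

\subsection{The space $\cT$}
For a compact edge $d=[v,w]$, let $g_d$ be the least positive integer such that the line through $g_dv$ and $g_dw$ meets $N$. The half open edge $[v,w)$ is \emph{short} if $g_d\cdot[v,w)$ contains fewer than $g_d$ points of $N$. This forces $v\notin N$.

\begin{definition}
Let $\cT$ be the $\QQ$-vector space generated by symbols $s_v$ for the vertices and $t_d$ for the compact edges of $P$, subject to the following relations.
\begin{itemize}
\item[(T1)] $\sum_{j=1}^n\pair{v_j-v_{j-1},c}\,t_{[v_{j-1},v_j]}=0$, if $c\in M$ and the path $v_0,\dots,v_n=v_0$ bounds a compact $2$-face.
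\item[(T2)] $s_v=0$, if $v\in N$.
\item[(T3)] $s_v=s_w$, if the edge $[v,w]$ contains no point of $N$.
\item[(T4)] $s_v=t_{[v,w]}$, if $[v,w)$ is short.
\end{itemize}
The \emph{degree} $\pi:\cT\to\QQ$ is the linear map sending every $t_d$, and every $s_v$ with $v\notin N$, to $1$.
\end{definition}

Thus $\cT\otimes\RR$ is dual to the space $\mathcal{T}(P)$ of \cite[Definition 2.4]{ACF}.

\subsection{The monoids}
Fix a vertex $v_*$. If $v_*\in N$, translate $P$ so that $v_*=0$. Lift the vertices $v$ to elements $\widetilde v\in N_\QQ\otimes\cT$ by the rules
\[
\widetilde v_*=v_*\otimes s_{v_*},\qquad
\widetilde w-\widetilde v=(w-v)\otimes t_d\quad\text{for each compact edge }d=[v,w].
\]
These rules are consistent by (T1), because the union of the compact faces of $P$ is contractible. Set
\[
\te_v(c)=-\pair{\widetilde v,c}+\rho_v(c)\,s_v\quad\text{for }c\in M,
\qquad\qquad
\tez(c)=\te_v(c)\quad\text{for }c\in\Lambda_v.
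\]
If $c$ is constant on an edge $[v,w]$, then $\te_w(c)-\te_v(c)=\rho_v(c)(s_w-s_v)$. This vanishes, since either $\rho_v(c)=0$ or (T3) applies. So $\tez:\Lambda\to\cT$ is well defined by (P1). We have $\pi(\te_v(c))=-\floor{\pair{v,c}}$, hence $\pi\circ\tez=\ez$.

\begin{definition}[{\cite[Definitions 2.10 and 3.18]{ACF}}]\label{def:monoids}
The monoid $\tT\subseteq\cT$ is generated by all $\tez(a,b)$ with $a,b\in\Lambda$. The monoid $\tS\subseteq M\oplus\cT$ is generated by $\tT$ and all $[c,\tez(c)]$ with $c\in\Lambda$. For a compact edge $d=[v,w]$, the monoid $\tT_d$ is generated by $s_v$, $s_w$, the elements
\begin{equation}\label{eq:edgegen}
\te_w(c)-\te_v(c)=\pair{v-w,c}\,t_d+\rho_w(c)s_w-\rho_v(c)s_v
\qquad(c\in M,\ \pair{w,c}\leq\pair{v,c}),
\end{equation}
and the same elements with $v$ and $w$ interchanged.
\end{definition}

The element \eqref{eq:edgegen} is called $\tit(-c,d)$ in \cite{ACF}. By definition, $\tS$ is the disjoint union of the sets $[c,\tez(c)]+\tT$. Writing $x_c=\chi^{[c,\tez(c)]}$, we therefore have a free $k[\tT]$-module
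\begin{equation}\label{eq:table}
k[\tS]=\bigoplus_{c\in\Lambda}k[\tT]\,x_c,\qquad x_ax_b=\chi^{\tez(a,b)}\,x_{a+b}.
\end{equation}
Its base change along $k[\tT]\to k[z]$, $\chi^{\tit}\mapsto z^{\pi(\tit)}$, is $k[S]$, with $z=\chi^R$.

\section{Polyhedral functions}\label{sec:functions}

\subsection{Crossing an edge}
Let $V$ be a $\QQ$-vector space.

\begin{definition}
A function $\phi:\Lambda\to V$ is \emph{polyhedral} if there are $p_v\in N_\QQ\otimes V$ and $\bar s_v,\bar t_d\in V$ such that $p_w-p_v=(w-v)\otimes\bar t_d$ for each compact edge $d=[v,w]$, and $\phi$ agrees on each $\Lambda_v$ with
\[
\phi_v:M\to V,\qquad \phi_v(c)=-\pair{p_v,c}+\rho_v(c)\,\bar s_v.
\]
\end{definition}

The function $\tez$ is polyhedral. So is $\ez$, with $p_v=v$ and $\bar s_v=\bar t_d=1$, in which case $\phi_v(c)=-\floor{\pair{v,c}}$. The next two lemmas follow the ideas of \cite[Lemma 3.10 and Proposition 3.13]{ACF}.

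\begin{lemma}\label{lem:cross}
Let $d=[v,w]$ be a compact edge, and let $c\in M$ satisfy $\pair{w,c}\leq\pair{v,c}$. Then there are $a,b\in\Lambda$ such that, for every polyhedral function $\phi$,
\begin{equation}\label{eq:cross}
\phi(a,b)=\phi_w(c)-\phi_v(c)=\pair{v-w,c}\,\bar t_d+\rho_w(c)\bar s_w-\rho_v(c)\bar s_v.
\end{equation}
\end{lemma}

\begin{proof}
Choose $c'\in\Lambda$ whose minimum on $P$ is an integer and is attained exactly on $d$. For $n\gg0$, the form $a=c+nc'$ is non-negative on all edge directions at $w$, so $a\in\Lambda_w$. By (P2) there is $b\in\Lambda_v^0$ with $a+b\in\Lambda_v$. Since $\rho_v(b)=0$, we have $\phi_v(a+b)=\phi_v(a)+\phi_v(b)$, and hence $\phi(a,b)=\phi_w(a)-\phi_v(a)$. Finally, the right hand side of \eqref{eq:cross} does not change when $c$ is replaced by $a$.
\end{proof}

\subsection{Generators of $\tT$}

\begin{lemma}\label{lem:gens}
\textup{(a)} The monoid $\tT$ is generated by the $s_v$ and the $\tT_d$. In particular, if all $\tT_d$ are generated in degree $1$, then so is $\tT$.

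\textup{(b)} If $\tT$ is generated in degree $1$, then it has finitely many elements of degree $1$, and each of them has the form $\tez(a,b)$.
\end{lemma}

\begin{proof}
(a) The elements \eqref{eq:edgegen} lie in $\tT$ by Lemma~\ref{lem:cross}. If $v\notin N$, choose $a,b\in\Lambda_v$ with $\rho_v(a)+\rho_v(b)=1$; then $s_v=\tez(a,b)\in\tT$. Conversely, given $a,b\in\Lambda$, choose $v$ with $a+b\in\Lambda_v$. Then
\[
\tez(a,b)=\big(\tez(a)-\te_v(a)\big)+\big(\tez(b)-\te_v(b)\big)+\big(\rho_v(a)+\rho_v(b)-\rho_v(a+b)\big)s_v.
\]
By (P1), each of the first two summands is a telescoping sum of elements \eqref{eq:edgegen}. The third is $0$ or $s_v$.

(b) Now $0$ is the only element of degree $0$, so an element of degree $1$ belongs to every generating set. It is therefore some $\tez(a,b)$, and by (a) it is also some $s_v$ or of the form \eqref{eq:edgegen}. In degree $1$ the coefficients in \eqref{eq:edgegen} have absolute value less than $2$ and bounded denominators, which leaves finitely many possibilities.
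\end{proof}

\subsection{The universal property of $\tez$}

\begin{proposition}\label{prop:universal}
Let $V$ be a $\QQ$-vector space, and let $\phi:\Lambda\to V$ be a function such that
\begin{equation}\label{eq:hyp}
\ez(a,b)=0\quad\Longrightarrow\quad\phi(a,b)=0.
\end{equation}
Then there is a linear map $\xi:\cT\to V$ with $\phi(a,b)=\xi(\tez(a,b))$ for all $a,b\in\Lambda$.
\end{proposition}

\begin{proof}
We show that $\phi$ is polyhedral and that its coefficients $\bar s_v$, $\bar t_d$ satisfy (T1)--(T4).

\emph{Step 1: a vertex.} Let $v$ have denominator $m$. For $a,b\in\Lambda_v$ we have $\ez(a,b)=\rho_v(a)+\rho_v(b)-\rho_v(a+b)$, so \eqref{eq:hyp} gives
\begin{equation}\label{eq:add}
\phi(a+b)=\phi(a)+\phi(b)\qquad\text{if }a,b\in\Lambda_v\text{ and }\rho_v(a)+\rho_v(b)<1.
\end{equation}
In particular $\phi$ is additive on the monoid $\Lambda_v^0$, which spans $M_\QQ$. So it agrees there with a linear map $-\pair{p_v,\cdot}$. By \eqref{eq:add}, the function $\psi=\phi+\pair{p_v,\cdot}$ on $\Lambda_v$ is invariant under adding elements of $\Lambda_v^0$.

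If $a,a'\in\Lambda_v$ and $\rho_v(a)=\rho_v(a')$, then (P2) applied to $a-a'$ yields $b,b'\in\Lambda_v^0$ with $a+b=a'+b'$. Hence $\psi$ has a constant value $\psi_j$ on the set where $\rho_v=j/m$. We have $\psi_0=0$, and \eqref{eq:add} gives $\psi_{j+1}=\psi_j+\psi_1$ for $j+1<m$. Put $\bar s_v=m\psi_1$ if $m\geq2$, and $\bar s_v=0$ if $m=1$. Then (T2) holds, and
\[
\phi(c)=-\pair{p_v,c}+\rho_v(c)\,\bar s_v\qquad\text{for all }c\in\Lambda_v.
\]

\emph{Step 2: an edge.} Let $d=[v,w]$ be a compact edge, and let $e\in N$ be the primitive vector in the direction of $v-w$. The linear maps $p_v$ and $p_w$ both agree with $-\phi$ on $\Lambda_v^0\cap\Lambda_w^0$, and this set spans the hyperplane $e^\perp$. Hence $p_w-p_v=(w-v)\otimes\bar t_d$ for some $\bar t_d\in V$. Thus $\phi$ is polyhedral, and summing along a closed path gives (T1).

\emph{Step 3: the relations \textup{(T3)} and \textup{(T4)}.} Keep $d$ and $e$. Suppose that $c\in M$ satisfies $\floor{\pair{v,c}}=\floor{\pair{w,c}}$. Take $a,b$ as in Lemma~\ref{lem:cross}, with $v$ and $w$ interchanged if necessary. Applied to $\ez$, the lemma gives $\ez(a,b)=0$. Applied to $\phi$, it then gives $\phi_v(c)=\phi_w(c)$, by \eqref{eq:hyp}. Since $\pair{v-w,c}=\rho_v(c)-\rho_w(c)$, we obtain
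\begin{equation}\label{eq:star}
\rho_v(c)\,(\bar t_d-\bar s_v)=\rho_w(c)\,(\bar t_d-\bar s_w)
\qquad\text{whenever }\floor{\pair{v,c}}=\floor{\pair{w,c}}.
\end{equation}
It remains to make suitable choices of $c$. The number $g_d$ is the denominator of the image of $v$ with respect to the lattice $N/\ZZ e$, whose dual is $M\cap e^\perp$. Therefore
\begin{equation}\label{eq:values}
\rho_v(M\cap e^\perp)=\tfrac1{g_d}\ZZ\cap[0,1).
\end{equation}

For (T4), let $[v,w)$ be short. The points of $\frac1{g_d}N$ on the line through $d$ form a progression $q+\frac1{g_d}\ZZ e$. Choose $q$ so that $w=q+\beta e$ with $0\leq\beta<1/g_d$, and write $v=q+\gamma e$, where $\gamma>\beta$. Then $[v,w)$ contains exactly $\floor{g_d\gamma}$ of these points, so $\gamma<1$. Choose $c\in M$ with $\pair{e,c}=1$. By \eqref{eq:values}, we can add an element of $M\cap e^\perp$ to $c$ so that $\pair{q,c}\in\ZZ$. Now \eqref{eq:star} reads
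\[
\gamma\,(\bar t_d-\bar s_v)=\beta\,(\bar t_d-\bar s_w).
\]
If $\beta=0$, this gives $\bar s_v=\bar t_d$. If $\beta>0$, then \eqref{eq:star} also applies to $-c$ and gives
\[
(1-\gamma)(\bar t_d-\bar s_v)=(1-\beta)(\bar t_d-\bar s_w).
\]
As $\beta\neq\gamma$, the two equations again force $\bar s_v=\bar t_d$.

For (T3), let $d\cap N=\emptyset$. If $g_d=1$, then both half open edges are short, so $\bar s_v=\bar t_d=\bar s_w$. If $g_d\geq2$, then \eqref{eq:values} provides $c\in M\cap e^\perp$ with $\rho_v(c)=\rho_w(c)\neq0$, and \eqref{eq:star} gives $\bar s_v=\bar s_w$.

\emph{Step 4: conclusion.} We can now define $\xi$ by $s_v\mapsto\bar s_v$ and $t_d\mapsto\bar t_d$. The element $p_v-(1\otimes\xi)(\widetilde v)$ is the same at both ends of each compact edge, so it does not depend on $v$. Hence $\phi-\xi\circ\tez$ is the restriction of a linear map, and the claim follows.
\end{proof}

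\section{Graded deformations}\label{sec:graded}

In this section $P$ is arbitrary. By $A$ and $A'$ we denote local Artinian $k$-algebras with residue field $k$, and $\fm$ is the maximal ideal of $A$. We use the standard fact that in a flat $A$-module $F$, any lift of a basis of $F/\fm F$ is a basis \cite[Tag 051F]{Stacks}.

\subsection{The normal form}
A \emph{deformation} of $X$ over $A$ is a flat $A$-algebra $B$ with an identification $B/\fm B=k[S]$. Isomorphisms must respect this identification. Grade $k[S]$ by $\deg\chi^{[c,n]}=c\in M$. A deformation is \emph{graded} if it is an $M$-graded algebra $B=\bigoplus_cB_c$, with $A$ in degree $0$, and the identification preserves degrees. A \emph{coordinate} on a graded deformation is a lift $z\in B_0$ of $\chi^R$.

\begin{definition}
A \emph{monic realization} of $\tT$ over $A$ is a monoid homomorphism $\Phi:\tT\to(A[z],\,\cdot\,)$ such that each $\Phi(\tit)$ is monic of degree $\pi(\tit)$, with all other coefficients in $\fm$.
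\end{definition}

By \eqref{eq:table}, a monic realization defines a graded deformation with coordinate $z$, namely
\begin{equation}\label{eq:BPhi}
B^\Phi=k[\tS]\otimes_{k[\tT]}A[z]=\bigoplus_{c\in\Lambda}A[z]\,x_c,\qquad x_ax_b=\Phi(\tez(a,b))\,x_{a+b}.
\end{equation}

\begin{proposition}\label{prop:normal}
Let $B$ be a graded deformation over $A$ with a coordinate $z$. There is a unique monic realization $\Phi$ for which there is a graded isomorphism $B\cong B^\Phi$ preserving $z$. The polynomial $\Phi(\tez(a,b))$ generates the annihilator of the $B_0$-module $B_{a+b}/B_aB_b$.
\end{proposition}

\begin{proof}
For $c\in\Lambda$, lift $\chi^{[c,\ez(c)]}$ to $y_c\in B_c$. The elements $z^ny_c$ lift the monomial basis of $k[S]$. Hence $B_0=A[z]$, and the $y_c$ form an $A[z]$-basis of $B$.

Let $B^\circ$ be obtained from $B$ by inverting $z$ and all the $y_c$. It is graded and flat over $A$, and $B^\circ/\fm B^\circ=k[M\oplus\ZZ]$. Lift the characters $\chi^{[c,0]}$, for $c$ in a basis of $M$, to homogeneous elements of $B^\circ$. These lifts are units because $\fm$ is nilpotent. The Laurent monomials in them and in $z$ lift a basis, so
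\[
B^\circ=A[z^{\pm1}][M]=\bigoplus_{c\in M}A[z^{\pm1}]\,\chi^c.
\]
Since $\operatorname{char}k=0$ and $\fm$ is nilpotent, $\exp$ is a group isomorphism $\fm[z^{\pm1}]\to1+\fm[z^{\pm1}]$. It maps $\fm[z]$ onto $1+\fm[z]$, and it maps the $\QQ$-vector space
\[
V:=z^{-1}\fm[z^{-1}]
\]
onto $1+V$. As $\fm[z^{\pm1}]=\fm[z]\oplus V$, in $B^\circ$ we can write
\[
y_c=z^{\ez(c)}\exp\big(\lambda(c)+\phi(c)\big)\chi^c
\qquad\text{with }\lambda(c)\in\fm[z]\text{ and }\phi(c)\in V.
\]
(This splitting is a classical form of Weierstrass preparation.) The elements $x_c=\exp(-\lambda(c))\,y_c$ form another $A[z]$-basis of $B$, with the same reduction modulo $\fm$. So $x_ax_b=f_{a,b}\,x_{a+b}$ with $f_{a,b}\in A[z]$, and computing in $B^\circ$ gives
\[
f_{a,b}=z^{\ez(a,b)}\exp\phi(a,b).
\]
If $\ez(a,b)=0$, then $f_{a,b}\in A[z]\cap(1+V)=\{1\}$, so $\phi(a,b)=0$. Thus Proposition~\ref{prop:universal} applies and yields $\xi:\cT\to V$. Define a monoid homomorphism on $\tT$ by
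\[
\Phi(\tit)=z^{\pi(\tit)}\exp\xi(\tit)\ \in\ z^{\pi(\tit)}(1+V).
\]
It sends the generators $\tez(a,b)$ to the polynomials $f_{a,b}$, so all its values are polynomials. Hence it is a monic realization, and $B\cong B^\Phi$.

The statement about the annihilator is clear from \eqref{eq:BPhi}. It implies uniqueness, because an ideal of $A[z]$ has at most one monic generator.
\end{proof}

\subsection{Graded extensions}
The next lemma is an elementary form of the well-known equivariance of obstructions, compare \cite{Pin}.

\begin{lemma}\label{lem:graded}
Let $A=A'/I$ with $I^2=0$. If a graded deformation $B$ over $A$ extends to a deformation $B'$ over $A'$, then it extends to a graded deformation over $A'$.
\end{lemma}

\begin{proof}
Lift a homogeneous $A$-basis of $B$ containing $1$ to an $A'$-basis of $B'$ containing $1$. This grades $B'$ as an $A'$-module. For homogeneous $f,h\in B'$ write $fh=f*h+\nu(f,h)$, where $f*h$ is the component of degree $\deg f+\deg h$, and extend $*$ and $\nu$ bilinearly. As $B$ is a graded algebra, $\nu$ takes values in $IB'$. Since $\nu$ is $A'$-bilinear and $I^2=0$, we have $\nu(\nu(\cdot,\cdot),\cdot)=0$. So for homogeneous $f_1,f_2,f_3$,
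\[
f_1f_2f_3=(f_1*f_2)*f_3+\nu(f_1*f_2,f_3)+\nu(f_1,f_2)*f_3.
\]
The last two terms have no component of degree $\sum_i\deg f_i$. Hence $(f_1*f_2)*f_3$ is the component of $f_1f_2f_3$ of that degree. The same holds for $f_1*(f_2*f_3)$, so $*$ is associative. It is commutative with unit $1$, and $(B',*)$ is the required extension.
\end{proof}

\section{The maximal deformation}\label{sec:diagram}

We now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:gens}, under either of its hypotheses $\tT$ has finitely many generators $\tit_0,\dots,\tit_g$ of degree $1$. (Diagram \eqref{eq:diagram} presupposes $\tT\neq0$. If $\tT=0$, then all graded deformations are trivial by Proposition~\ref{prop:normal}, so $T^1_X(-R)=0$ and the theorem holds with $\bM$ a point.)

\subsection{The points of $\bM$}
Let $u_i$ be the coordinate of $\A^{g+1}_k$ corresponding to $\tit_i$, and put $z=u_0$ and $T_i=u_0-u_i$. Then $\bM$ is defined by the ideal $\cJ\subseteq k[T_1,\dots,T_g]$ generated by the coefficients of the powers of $z$ in
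\[
f(z,z-T_1,\dots,z-T_g),
\]
where $f$ runs through the ideal of $\Spec k[\tT]$. By \eqref{eq:table}, the coordinate ring of $\tX$ is $\bigoplus_c k[\bM][z]\,x_c$. It is free over $k[\bM]$ and has fibre $k[S]$ at $0$. So $\tX\to\bM$ is a deformation of $X$.

Let $\bM(A)$ be the set of homomorphisms $\alpha:k[\bM]\to A$ with $\alpha_i:=\alpha(T_i)\in\fm$ for all $i$; note that $\alpha_0=0$. By the description of $\cJ$, the rule
\[
\Phi(\tit_i)=z-\alpha_i\qquad(i=0,\dots,g)
\]
identifies $\bM(A)$ with the set of monic realizations satisfying $\Phi(\tit_0)=z$. The pullback of $\tX$ along $\alpha$ is $B^\Phi$, which we also denote by $B^\alpha$.

\begin{lemma}\label{lem:lift}
Let $A'\to A$ be surjective, let $\alpha\in\bM(A)$, and let $B'$ be a graded deformation over $A'$ extending the graded deformation $B^\alpha$. Then $B'\cong B^{\alpha'}$ for some lift $\alpha'\in\bM(A')$ of $\alpha$.
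\end{lemma}

\begin{proof}
Lift the coordinate $z$ of $B^\alpha$ to $B'$. Proposition~\ref{prop:normal} gives $B'\cong B^{\Phi'}$, and by uniqueness $\Phi'$ reduces to the realization belonging to $\alpha$. Thus $\Phi'(\tit_i)=z-\beta_i$, where $\beta_i$ lifts $\alpha_i$. Taking $z-\beta_0$ as the new variable, we get a monic realization corresponding to the point $\alpha'_i=\beta_i-\beta_0$ of $\bM(A')$. This point lifts $\alpha$, since $\beta_0$ maps to $\alpha_0=0$.
\end{proof}

In particular, taking $A=k$, we see that every graded deformation is a pullback of $\tX\to\bM$.

\subsection{The Kodaira--Spencer map}
Let $\eps^2=0$. Recall that $T^1_X$ is the space of isomorphism classes of deformations over $k[\eps]$ \cite[Theorem 2.4.1]{Ser}. Such a deformation is a product $fh+\eps\nu(f,h)$ on $k[S]\oplus\eps k[S]$. Two of them are isomorphic if and only if
\[
(\nu-\nu')(f,h)=f\theta(h)+h\theta(f)-\theta(fh)
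\]
for a $k$-linear map $\theta:k[S]\to k[S]$. If $\nu$ and $\nu'$ preserve the $M$-degree, then $\theta$ can be replaced by its degree preserving part. So isomorphic graded deformations over $k[\eps]$ are isomorphic as graded deformations. The subspace $T^1_X(-R)$ consists of the classes of those $\nu$ that are homogeneous of degree $-R$ for the grading by $M\oplus\ZZ$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
The Kodaira--Spencer map sends $\alpha\in\bM(k[\eps])=T_0\bM$ to the class of $B^\alpha$. A product of $n$ factors $z-\alpha_i$ lies in $z^n+k\eps z^{n-1}$. So, in the basis $z^nx_c$, the deformation $B^\alpha$ is given by a $\nu$ of degree $-R$. Conversely, every class in $T^1_X(-R)$ is represented by a graded deformation, because $R$ has $M$-degree $0$. By Lemma~\ref{lem:lift} it is the class of some $B^\alpha$.

Suppose that $B^\alpha\cong B^{\alpha'}$. We may take the isomorphism to be graded, and then in degree $0$ it has the form $z\mapsto z+\eps p(z)$ with $p\in k[z]$. By Lemma~\ref{lem:gens}\,(b), each $\tit_i$ equals some $\tez(a,b)$. The isomorphism respects the annihilators in Proposition~\ref{prop:normal}, so it carries the ideal $(z-\alpha_i)$ to $(z-\alpha'_i)$. Evaluating $z+\eps p(z)-\alpha_i$ at $z=\alpha_i'$ gives $\alpha_i=\alpha'_i+\eps p(0)$. The case $i=0$ shows that $p(0)=0$, hence $\alpha=\alpha'$.
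\end{proof}

\subsection{Maximality}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
Let $(\cO',\fn)$ be the Noetherian local ring of $(\bM{}',0)$, and let $\cO=\cO'/K$ be that of $(\bM,0)$. The tangent spaces agree, so $K\subseteq\fn^2$. For $n\geq2$ put
\[
A'=\cO'/(K^2+\fn^n),\qquad A=\cO'/(K+\fn^n),
\]
and let $\alpha\in\bM(A)$ be given by the projection $\cO\to A$. By assumption $B^\alpha$ extends to $A'$. By Lemma~\ref{lem:graded} it has a graded extension, so by Lemma~\ref{lem:lift} the map $\alpha$ lifts to a local homomorphism $\alpha':\cO\to A'$.

Since $K\subseteq\fn^2$, the map $\alpha'$ is surjective on cotangent spaces, and hence surjective. It kills the $n$-th power of the maximal ideal, so it factors through $A$. Thus $\dim_kA'\leq\dim_kA$, which means that $K\subseteq K^2+\fn^n$. This holds for all $n\geq 2$. Krull's intersection theorem gives $K=K^2$, and Nakayama's lemma gives $K=0$.
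\end{proof}

\begin{remark}
The ideal $\cJ$ is homogeneous, so its linear part $\cJ_1$ cuts out both $T_0\bM$ and the linear span of $\bM$. This is the ambient linear space that is kept fixed in \cite[Theorem 1.1]{ACF}. In \cite[Section 6.3]{ACF} maximality is expressed as the injectivity of an obstruction map. That injectivity says that the family does not extend over any $k[T_1,\dots,T_g]/\cJ'$ with $(\cJ_1)+(T_1,\dots,T_g)\cJ\subseteq\cJ'\subsetneq\cJ$, which is a special case of (ii).
\end{remark}

\begin{example}\label{ex:house}
Let $P$ be the lattice pentagon of \cite[Example 6.5]{ACF}, whose edge vectors $d_1,\dots,d_5$ are
\[
(2,0),\quad(0,1),\quad(-1,1),\quad(-1,-1),\quad(0,-1).
\]
Write $t_i=t_{d_i}$. The monoid $\tT_{d_1}=\NN\cdot2t_1$ is not generated in degree $1$, and the original proof does not apply \cite[Remark 7.8]{ACF}. The relations (T1) are $2t_1=t_3+t_4$ and $t_2+t_3=t_4+t_5$. So $\tT$ is generated by $t_2,\dots,t_5$, and Theorem~\ref{thm:main} does apply. Sending $t_2$ to $z$ and $t_i$ to $z-\alpha_i$ for $i=3,4,5$, we find that $\bM$ is given by
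\[
z(z-\alpha_3)=(z-\alpha_4)(z-\alpha_5),
\]
that is, by $\alpha_3=\alpha_4+\alpha_5$ and $\alpha_4\alpha_5=0$. The maximal base is a union of two lines.
\end{example}

\end{document}
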